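\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\REV}{\textsc{Rev}}
\newcommand{\OPT}{\textsc{Opt}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{The Price of Anarchy for First-Price Revenue is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case revenue of the first-price auction with
individual monopoly reserves. When values are independent and regular, but
not necessarily identically distributed, every Bayes-Nash equilibrium earns
at least half of the optimal revenue. The factor $2$ is tight, even for the
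best equilibrium. The previous guarantee, due to \citet{HHT14}, was
$2e/(e-1)\approx3.16$. Our analysis compares each agent with a hypothetical
entrant who competes against all of the equilibrium bids, including the
agent's own.

The tight factor $2$ extends to winner-pays-bid auctions for any number of
identical units, and to position auctions whose weights have log-concave
decrements. For arbitrary matroids, a separate argument improves the
guarantee from $3.16$ to $65/24\approx2.71$. We do not know the tight factor
for matroids.
\end{abstract}

\section{Introduction}

A seller who faces asymmetric bidders can avoid the complexity of the optimal
auction of \citet{M81} by running a standard auction with reserve prices. A
natural reserve for each bidder is her monopoly price, since it depends on
her own distribution and on nothing else. For the second-price auction under
truthful bidding, the cost of this simplification is known exactly:
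\citet{HR09} show that, for regular distributions, the worst-case
approximation ratio is $2$.

The first-price auction is harder to evaluate. Asymmetric bidders shade their
bids by different amounts, and equilibrium can rarely be written down.
\citet{HHT14} showed that its revenue can nonetheless be bounded by
best-response arguments, and they placed its worst-case ratio between $2$ and
$2e/(e-1)$. This left open whether strategic bidding makes the first-price
format worse than the second-price format in the worst case. For welfare it
does \citep{JL23a}. We show that for revenue it does not.

\subsection{Approach}

The analysis of \citet{HHT14} combines two inequalities. \emph{Virtual value
covering} says that an agent's virtual surplus and the expected threshold bid
she faces add up to an $(e-1)/e$ fraction of her virtual value. \emph{Revenue
covering} says that thresholds are paid for by revenue. The factor $(e-1)/e$
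is attained by a single agent who bids almost nothing against a suitable
threshold distribution, so some further property of the auction is needed to
remove it.

We keep the two-part structure and change the quantity that connects the
parts. Consider an \emph{entrant} who has no reserve and who bids against all
$n$ equilibrium bids. Let $U(t)$ be her utility when her value is $t$. The
first part, \emph{entrant covering}, says that an agent at quantile $q$ with
virtual value $\phi\ge0$ generates virtual surplus at least $U(\phi)/(1-q)$.
This is where the monopoly reserve is used. The second part says that the
optimal revenue is at most the expected highest bid plus the sum, over agents,
of the expectations of $U(\phi)/(1-q)$. The weight $1/(1-q)$ is the right one
because its integral is $-\ln(1-q)$, and logarithms of distribution functions
add when one takes the maximum of independent variables. Neither part loses a
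constant factor.

\subsection{Results}

All of our results assume independent regular values and monopoly reserves.
They hold for every Bayes-Nash equilibrium, pure or mixed, under any
tie-breaking rule.

\emph{Single item.} The first-price auction is a $2$-approximation to the
optimal revenue (Theorem~\ref{thm:single}). There are instances in which every
equilibrium has ratio arbitrarily close to $2$
(Proposition~\ref{prop:lower}).

\emph{Multiple units and positions.} For every $k$, the winner-pays-bid
auction for $k$ units has worst-case ratio exactly $2$. The upper bound holds
for the generalized first-price position auction whenever the differences
between consecutive position weights form a log-concave sequence
(Theorem~\ref{thm:position}). This includes geometric and linear weights.

\emph{Matroids.} In every matroid environment, the winner-pays-bid auction is
a $65/24$-approximation (Theorem~\ref{thm:matroid}).

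The best earlier bound that we know of in each of these settings is
$2e/(e-1)$.

\subsection{Related Work}

The closest work is \citet{HHT14}, whose expanded version \citep{HHT23} has
the same revenue guarantee. We follow them and \citet{HR09} in charging the
optimal revenue once to virtual surplus and once to payments. Our lower bound
is a version of the example in those papers, modified to have no point masses
and no dependence on ties or equilibrium selection.

For the welfare of the single-item first-price auction, the $1-1/e$ guarantee
of \citet{ST13} was improved by \citet{HTW18}, who exploited independence, and
\citet{JL23a} found the tight bound $1-1/e^2$. A fictitious bidder who faces
all of the bids appears in \citet{JL23a}, and also in the large-supply welfare
analysis of \citet{HSV26}, from which we take the word ``entrant.'' Deviations
drawn from the distribution of competing bids were used by \citet{FFGL13}. The
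change of variable from a probability $y$ to a Poisson rate $-\ln(1-y)$ is
familiar from \citet{DRY11}, and \citet{CDL23} show that Poisson demand is the
worst case for static multi-unit pricing. Section~\ref{sec:position} uses a
comparison in the same spirit.

\citet{JL23b} ask for the revenue price of anarchy and price of stability of
the first-price auction with reserves. We determine both for monopoly
reserves. Reserves that are tuned to the whole profile of distributions pose a
different problem, to which guarantees for posted pricing apply. For example,
\citet{JL23b} observe that the $2.62$ bound of \citet{JLQTX19} carries over to
a well-chosen anonymous reserve.

\section{Preliminaries}

\paragraph{Values and Reserves.}
There are $n$ agents with linear utilities. The value of agent $i$ is drawn
independently from a distribution $F_i$ that has a finite mean and a positive
density $f_i$ on an interval of $[0,\infty)$. Each $F_i$ is \emph{regular}:
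the virtual value $\phi_i(v)=v-(1-F_i(v))/f_i(v)$ is nondecreasing. The
\emph{quantile} of $v$ is $q=1-F_i(v)$. We write $v_i(q)$ for the value at
quantile $q$, and set $\varphi_i(q)=\max\{0,\phi_i(v_i(q))\}$. The quantiles
$q_1,\dots,q_n$ of the agents are independent and uniform on $[0,1]$.

The \emph{monopoly reserve} $r_i>0$ is a maximizer of $p(1-F_i(p))$, and
$q_i^*$ is its quantile. The derivative of $p(1-F_i(p))$ is
$-\phi_i(p)f_i(p)$. Hence $\phi_i\le0$ below $r_i$ and $\phi_i\ge0$ above
$r_i$, the function $p(1-F_i(p))$ is nonincreasing for $p\ge r_i$, and
\begin{equation}\label{eq:curve}
\int_0^z\varphi_i(q)\,dq=z\,v_i(z)\qquad(0<z\le q_i^*).
\end{equation}

\paragraph{Auctions.}
A bid of agent $i$ is \emph{admissible} if it is at least $r_i$. Other bids
are discarded and recorded as $0$. Agents who are served pay their bids. We
consider two kinds of environment.
\begin{itemize}
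\item In a \emph{position auction} with weights $1=\alpha_1\ge\alpha_2\ge\cdots$
tending to $0$, the $j$th highest admissible bid is served with probability
$\alpha_j$. Equivalently, a supply $K\ge1$ with $\Pr[K\ge j]=\alpha_j$ is drawn
after the bidding, and the $K$ highest admissible bids are served. A constant
$K=k$ gives the $k$-unit auction, and $K=1$ gives the first-price auction.
\item In a \emph{matroid auction}, the agents form the ground set of a matroid
without loops. An independent set of admissible bids with the largest sum is
served.
\end{itemize}

\paragraph{Bayes-Nash Equilibrium.}
In a Bayes-Nash equilibrium (BNE), every value of every agent randomizes over
bids that maximize her expected utility. Fix a BNE. Let $B_i$ be the recorded
bid of agent $i$, let $x_i(v)$ and $u_i(v)$ be her interim allocation and
utility, and let $P_i$ be her expected payment. Put
$\hat x_i(q)=x_i(v_i(q))$. Since admissible bids are at least $r_i$, we have
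$x_i(v)=0$ for $v<r_i$ and
\begin{equation}\label{eq:uupper}
u_i(v)\le(v-r_i)\,x_i(v).
\end{equation}

Let $A(b)=\{j:B_j>b\}$ for $b\ge0$. The distribution function of agent $i$'s
\emph{threshold bid} is
\[
H_i(b)=\Pr\bigl[\,|A(b)\setminus\{i\}|<K\,\bigr]
\qquad\text{or}\qquad
H_i(b)=\Pr\bigl[\,i\notin\spn(A(b)\setminus\{i\})\,\bigr]
\]
in a position auction or a matroid auction, respectively. However ties are
broken, an admissible bid strictly above $b$ is served with probability at
least $H_i(b)$. Letting such a bid decrease to $b$ gives
\begin{equation}\label{eq:br}
u_i(v)\ge(v-b)\,H_i(b)\qquad(b\ge r_i).
\end{equation}

\paragraph{Revenue.}
We write $\REV=\sum_iP_i$ for the equilibrium revenue and $\OPT$ for the
revenue of the optimal mechanism for the same environment. We use the
following standard facts.

\begin{theorem}[\citealp{M81}]\label{thm:myerson}
In a BNE of any of the auctions above, $x_i$ is nondecreasing,
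$u_i(v)=\int_{r_i}^vx_i(w)\,dw$ for $v\ge r_i$, and
$P_i=\int_0^1\varphi_i(q)\hat x_i(q)\,dq$. The optimal revenue is the expected
maximum of $\sum_i\varphi_i(q_i)x_i^*$ over feasible allocations $x^*$.
\end{theorem}

\section{Single-Item First-Price Auction}\label{sec:single}

We begin with the main result. Its proof is also the model for the multi-unit
analysis.

\begin{theorem}\label{thm:single}
For regular distributions, every BNE of the first-price auction with monopoly
reserves satisfies $\OPT\le2\,\REV$.
\end{theorem}

Let $H(b)=\Pr[\max_jB_j\le b]$, so that $\REV$ is the mean of the distribution
$H$. The utility of an entrant with value $t\ge0$, to whom ties are awarded, is
\begin{equation}\label{eq:U}
U(t)=\max_{b\ge0}\,(t-b)\,H(b).
\end{equation}
The maximum is attained in $[0,t]$ because $H$ is nondecreasing and
right-continuous. The function $U$ is continuous and nondecreasing, and
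$U(0)=0$. The proof has two steps.
\begin{enumerate}
\item \emph{Entrant Covering:} each agent's virtual surplus covers the
entrant's utility, with weight $1/(1-q)$ (Lemma~\ref{lem:entrant}).
\item \emph{Optimal Revenue Covering:} these weighted utilities and the
highest bid together cover the optimal revenue (Lemma~\ref{lem:opt}).
\end{enumerate}

\paragraph{The Role of the Monopoly Reserve.}
The first lemma concerns one agent's best response. It holds in all of our
environments.

\begin{lemma}\label{lem:br}
Let agent $i$ have value $v>r_i$ and quantile $q$. Write $\phi=\phi_i(v)$ and
$x=x_i(v)$.
\begin{enumerate}
\item[(i)] If $r_i\le b\le\phi$, then $(\phi-b)H_i(b)\le(1-q)\,\phi\,x$.
\item[(ii)] If $0\le b<r_i$, then $H_i(b)\le x$. If also $H_i(b)>0$, then
$\Pr[B_i>b]>q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first show that $(\phi-b)H_i(b)\le(\phi-r_i)x$. This is clear if
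$H_i(b)\le x$. Otherwise, \eqref{eq:uupper}, \eqref{eq:br} and $\phi\le v$ give
\[
(\phi-b)H_i(b)=(v-b)H_i(b)-(v-\phi)H_i(b)\le(v-r_i)x-(v-\phi)x=(\phi-r_i)x.
\]
Because $r_i$ is a monopoly price, $r_i\ge r_iq_i^*\ge vq\ge\phi q$. Thus
$\phi-r_i\le(1-q)\phi$.

(ii) We may assume $H_i(b)>0$. Every admissible bid is served with probability
at least $H_i(b)$. Each value above $r_i$ can therefore earn positive utility
by bidding $r_i$, and so it submits an admissible bid almost surely. Hence
$x\ge H_i(b)$ and $\Pr[B_i>b]\ge q_i^*>q$.
\end{proof}

\paragraph{Comparing Agents with the Entrant.}
An entrant who bids at least $r_i$ imitates a deviation that is open to agent
$i$. An entrant who bids less loses to agent $i$ with probability at least
$q$, if she can win at all. Both cases produce the same factor $1-q$.

\begin{lemma}[Entrant Covering]\label{lem:entrant}
For each agent $i$ and almost every $q$,
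\[
\frac{U(\varphi_i(q))}{1-q}\le\varphi_i(q)\,\hat x_i(q).
\]
\end{lemma}

\begin{proof}
For $q>q_i^*$ both sides vanish. For $q<q_i^*$, write $\phi=\varphi_i(q)$ and
$x=\hat x_i(q)$, and let $b\in[0,\phi]$ attain the maximum in $U(\phi)$. Bids
are independent, so $H(b)=\Pr[B_i\le b]\,H_i(b)$. If $b\ge r_i$, then
$U(\phi)\le(\phi-b)H_i(b)$ and Lemma~\ref{lem:br}(i) applies. If $b<r_i$, then
Lemma~\ref{lem:br}(ii) gives $H(b)\le(1-q)x$, so $U(\phi)\le(1-q)\phi x$.
\end{proof}

The second step makes no use of equilibrium. It holds for any bid
distribution.

\begin{lemma}[Optimal Revenue Covering]\label{lem:opt}
\[
\OPT\le\REV+\sum_i\int_0^1\frac{U(\varphi_i(q))}{1-q}\,dq.
\]
\end{lemma}

\begin{proof}
For $s\in(0,1)$, let $\Phi(s)$ be the nondecreasing quantile function of
$\max_i\varphi_i(q_i)$, and let $H^{-1}(s)=\min\{b\ge0:H(b)\ge s\}$. Then
$\OPT=\int_0^1\Phi(s)\,ds$ and $\REV=\int_0^1H^{-1}(s)\,ds$. The entrant can
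bid $H^{-1}(s)$, and her utility is nonnegative, so
\begin{equation}\label{eq:dev}
U(t)\ge s\,\bigl(t-H^{-1}(s)\bigr)\qquad(t\ge0).
\end{equation}
Take $t=\Phi(s)$, divide by $s$, and integrate:
\[
\OPT\le\REV+\int_0^1\frac{U(\Phi(s))}{s}\,ds.
\]
It remains to split the last integral among the agents. Let
$y_i(t)=\Pr[\varphi_i(q_i)>t]$. Up to endpoints, $\{s:\Phi(s)>t\}$ is the
interval $(\prod_i(1-y_i(t)),1)$, and $\{q:\varphi_i(q)>t\}$ is the interval
$(0,y_i(t))$. Therefore
\[
\int_0^1\one[\Phi(s)>t]\,\frac{ds}{s}
=\sum_i\ln\frac1{1-y_i(t)}
=\sum_i\int_0^1\one[\varphi_i(q)>t]\,\frac{dq}{1-q}.
\]
Integrating this identity against the measure $dU(t)$ and applying Tonelli's
theorem gives
\[
\int_0^1\frac{U(\Phi(s))}{s}\,ds=\sum_i\int_0^1\frac{U(\varphi_i(q))}{1-q}\,dq.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Lemma~\ref{lem:opt}, Lemma~\ref{lem:entrant} and Theorem~\ref{thm:myerson},
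\[
\OPT\le\REV+\sum_i\int_0^1\varphi_i(q)\hat x_i(q)\,dq=\REV+\sum_iP_i=2\,\REV.
\qedhere
\]
\end{proof}

\subsection{Revenue Lower Bounds}

The example of \citet{HR09} and \citet{HHT14} shows that the factor $2$ cannot
be reduced. The following variant applies to every equilibrium and to every
number of units.

\begin{proposition}\label{prop:lower}
For every $k\ge1$ and $\delta>0$, there are regular distributions for which
the $k$-unit auction with monopoly reserves has a BNE, and every BNE satisfies
$\OPT\ge(2-\delta)\,\REV$.
\end{proposition}

\begin{proof}
Let $0<\epsilon<1/3$. There are $k$ \emph{strong} agents with
$1-F(v)=v^{-1-\epsilon}$ on $[1,\infty)$, and $k$ \emph{weak} agents with
values uniform on $[1-2\epsilon,1-\epsilon]$. The virtual values are
$\epsilon v/(1+\epsilon)$ and $2v-1+\epsilon$. Both are increasing and
positive, so the reserves are $1$ and $1-2\epsilon$. It is a BNE for every
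agent to bid her reserve.

Now take any BNE. Almost surely, no agent is served at a bid above her value.
Suppose that a weak agent bids above some $c>1$ with positive probability.
Then with positive probability she does so while all values are below $c$, and
a highest bidder is served at a loss. So weak bids are at most $1$ almost
surely. A strong agent is then sure to be served at any bid above $1$, so her
utility is at least $v-1$. For $v>1$ this forces her to bid exactly $1$ and to
be served with certainty. Thus $\REV=k$.

For a lower bound on $\OPT$, assign each unit to one strong and one weak
agent. Offer it to the strong agent at price $1/\epsilon$, and then to the
weak agent at price $1-2\epsilon$. Each unit earns
$\epsilon^\epsilon+(1-\epsilon^{1+\epsilon})(1-2\epsilon)$, which tends to $2$
as $\epsilon\to0$.
\end{proof}

\section{General Winner-Pays-Bid Mechanisms}

We now turn to auctions with several winners. In position auctions all agents
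compete for a common supply, so a single entrant can still represent them. In
a matroid this symmetry is absent, and we use a different argument.

\subsection{Position Auctions}\label{sec:position}

Call a sequence $(p_m)$ of nonnegative numbers \emph{log-concave} if its
support is an interval and $p_m^2\ge p_{m-1}p_{m+1}$ for all $m$. We consider
weights for which $\Pr[K=j]=\alpha_j-\alpha_{j+1}$ is log-concave. Examples are
$k$ identical units, geometric weights $\alpha_j=\rho^{j-1}$ with $0<\rho<1$,
and linear weights $\alpha_j=\max\{0,1-(j-1)/m\}$ with $m$ a positive integer.

\begin{theorem}\label{thm:position}
Suppose that $(\alpha_j-\alpha_{j+1})_{j\ge1}$ is log-concave. For regular
distributions, every BNE of the position auction with monopoly reserves
satisfies $\OPT\le2\,\REV$. In particular, this holds for the $k$-unit auction
for every $k$.
\end{theorem}

Let $Y(t)=|\{i:\varphi_i(q_i)>t\}|$. Counting the winners above each level
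gives
\begin{equation}\label{eq:layers}
\REV=\int_0^\infty\E\min\{|A(b)|,K\}\,db,\qquad
\OPT=\int_0^\infty\E\min\{Y(t),K\}\,dt.
\end{equation}
We compare both integrands with Poisson demand. Let
$\eta(\lambda)=\Pr[\Poi(\lambda)<K]$. This function decreases continuously and
strictly from $1$ to $0$, and
$\E\min\{\Poi(\lambda),K\}=\int_0^\lambda\eta$. For $h\in[0,1]$, define
\[
\Theta(h)=\int_0^\infty\eta(\lambda)\,\one[\eta(\lambda)>h]\,d\lambda,\qquad
\Gamma(h)=\int_0^\infty(\eta(\lambda)-h)^+\,d\lambda.
\]
The next lemma is purely probabilistic. It is proved in
Appendix~\ref{app:poisson}.

\begin{lemma}[Poisson Comparison]\label{lem:poisson}
Let $K\ge1$ have a log-concave distribution. Let $N=\sum_j\Ber(S_j)$ and
$Y=\sum_j\Ber(y_j)$ be sums of $n$ independent Bernoulli variables,
independent of $K$. Let $N_{-i}$ be $N$ without its $i$th term, and put
$h=\Pr[N<K]$ and $h_i=\Pr[N_{-i}<K]$. Then
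\begin{enumerate}
\item[(a)] $\E\min\{N,K\}\ge\Theta(h)$;
\item[(b)] $\E\min\{Y,K\}\le\Gamma(h)+\sum_i\int_0^{y_i}c_i(q)\,dq$, where
\[
c_i(q)=\begin{cases}
\min\{h_i,\ h/(1-q)\}&\text{if }q<S_i,\\
h/(1-q)&\text{if }q\ge S_i.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\paragraph{The Entrant's Problem.}
The entrant now faces $H(b)=\Pr[\,|A(b)|<K\,]$, which satisfies $H\le H_i$ for
every $i$. Define $U$ by \eqref{eq:U}, and note that \eqref{eq:dev} still
holds. Let $\beta(t)\in[0,t]$ be the smallest maximizer in \eqref{eq:U}, and
let $h(t)=H(\beta(t))$. For all $t,t'\ge0$,
\[
U(t')\ge(t'-\beta(t))\,h(t)=U(t)+(t'-t)\,h(t).
\]
So $h(t)$ is a subgradient of the convex function $U$. It follows that $h$ is
nondecreasing and that $U(w)=\int_0^wh(t)\,dt$. The bid $\beta$ is also
nondecreasing. Indeed, if $t<t'$ and $\beta(t')<\beta(t)$, then $\beta(t')$
would be a smaller bid with no smaller allocation, contradicting the choice of
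$\beta(t)$.

\begin{lemma}[Revenue Covering for Positions]\label{lem:rcpos}
$\int_0^\infty\Gamma(h(t))\,dt\le\REV$.
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$. Since $h$ is nondecreasing, \eqref{eq:dev} gives
\[
\int_0^\infty(s-h(t))^+\,dt=\sup_{w\ge0}\,\bigl(sw-U(w)\bigr)\le s\,H^{-1}(s)
=\int_0^\infty s\,\one[s>H(b)]\,db.
\]
Substitute $s=\eta(\lambda)$ and integrate over $\lambda>0$. The result is
$\int_0^\infty\Gamma(h(t))\,dt\le\int_0^\infty\Theta(H(b))\,db$. The right side
is at most $\REV$, by Lemma~\ref{lem:poisson}(a) and \eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:position}]
For each $t>0$, apply Lemma~\ref{lem:poisson}(b) with $S_j=\Pr[B_j>\beta(t)]$
and $y_j=\Pr[\varphi_j(q_j)>t]$. Then $h=h(t)$ and $h_i=H_i(\beta(t))$. Write
$c_i(q,t)$ for the resulting function $c_i$. Integrating over $t$ and using
\eqref{eq:layers} and Lemma~\ref{lem:rcpos}, we get
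\[
\OPT\le\REV+\sum_i\int_0^{q_i^*}\int_0^{\varphi_i(q)}c_i(q,t)\,dt\,dq.
\]
Fix $i$ and $q<q_i^*$, and write $\phi=\varphi_i(q)$ and $x=\hat x_i(q)$. We
claim that the inner integral is at most $\phi x$.

Suppose first that $\beta(\phi)\ge r_i$. We use $c_i(q,t)\le h(t)/(1-q)$, then
$H\le H_i$, and then Lemma~\ref{lem:br}(i):
\[
\int_0^\phi c_i(q,t)\,dt\le\frac{U(\phi)}{1-q}
\le\frac{(\phi-\beta(\phi))\,H_i(\beta(\phi))}{1-q}\le\phi x.
\]
Suppose instead that $\beta(\phi)<r_i$, so that $\beta(t)<r_i$ for all
$t\le\phi$. If $H_i(\beta(t))=0$, then $h(t)=0$ and $c_i(q,t)=0$. Otherwise
Lemma~\ref{lem:br}(ii) gives $q<S_i$, and hence
$c_i(q,t)\le H_i(\beta(t))\le x$. This proves the claim.

By Theorem~\ref{thm:myerson}, $\OPT\le\REV+\sum_iP_i=2\,\REV$.
\end{proof}

\subsection{Matroid Auctions}\label{sec:matroid}

\begin{theorem}\label{thm:matroid}
For regular distributions, every BNE of a matroid auction with monopoly
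reserves satisfies $\OPT\le\frac{65}{24}\,\REV$.
\end{theorem}

Here we work with the expected thresholds
$T_i=\int_0^\infty(1-H_i(b))\,db$. The following lemma is the revenue covering
property of \citet{HHT14}. We include its short proof.

\begin{lemma}[Revenue Covering]\label{lem:rc}
If $z$ is a convex combination of indicator vectors of independent sets, then
$\sum_iz_iT_i\le\REV$.
\end{lemma}

\begin{proof}
By linearity, it is enough to treat one independent set $I$. The agents
$i\in I$ with $i\in\spn(A(b)\setminus\{i\})$ form an independent subset of
$\spn(A(b))$, so there are at most $\rank(A(b))$ of them. Take expectations and
integrate over $b$. The sum of the winning bids is
$\int_0^\infty\rank(A(b))\,db$, which gives the claim.
\end{proof}

We will apply Lemma~\ref{lem:rc} to the optimal allocation and also to the
equilibrium allocation. The second application helps in the case that is worst
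for value covering, where an agent wins with good probability at a bid far
below her value. Regularity implies that such an agent has many lower types,
and these types also win. Let $a_i=\int_0^1\hat x_i(q)\,dq$ be the probability
that agent $i$ is served in equilibrium.

\begin{lemma}[Covering with Lower Types]\label{lem:lower}
For every agent $i$ and every $z\in(0,q_i^*]$,
\[
z\,v_i(z)\le\tfrac98\,zT_i+\tfrac12\,a_iT_i+\tfrac{13}{12}\,P_i.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $z<q_i^*$, so that $p=v_i(z)>r_i$. Write $x=x_i(p)$
and $u=u_i(p)$. If $u=0$, then \eqref{eq:br} and monotonicity give $H_i(b)=0$
for all $b<p$. Then $T_i\ge p$ and we are done. Otherwise $x>0$, and we define
$s$ by $u=(1-s)px$. By \eqref{eq:uupper}, $r_i\le sp<p$. We bound $P_i$, $T_i$
and $a_i$ in turn.

\textbf{Payment.} We have $\hat x_i(q)\ge x$ for $q\le z$. By
Theorem~\ref{thm:myerson} and \eqref{eq:curve}, $P_i\ge zpx$.

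\textbf{Threshold.} For $r_i\le b<p$, \eqref{eq:br} gives $H_i(b)\le u/(p-b)$.
Together with Lemma~\ref{lem:br}(ii), this shows that $H_i(b)\le x$ for all
$b\le sp$. Hence
\[
T_i\ge sp(1-x)+\int_{sp}^{p-u}\Bigl(1-\frac u{p-b}\Bigr)db
=p\Bigl(1-x-(1-s)\,x\ln\frac1x\Bigr).
\]

\textbf{Allocation.} Let $\nu$ be the measure on $[r_i,p]$ of total mass $x$
whose distribution function agrees with $x_i$ almost everywhere on that
interval. By Theorem~\ref{thm:myerson}, $\int w\,d\nu(w)=px-u=spx$. For almost
every $v$ we have $x_i(v)\ge\nu([r_i,v])$. Also $w(1-F_i(w))\ge zp$ for
$w\in[r_i,p]$. By Jensen's inequality,
\[
a_i\ge\int(1-F_i(w))\,d\nu(w)\ge zp\int\frac{d\nu(w)}w\ge zp\cdot\frac x{sp}
=\frac{zx}s.
\]

Combining the three bounds, the right side of the lemma is at least $zp$ times
\begin{equation}\label{eq:calc}
\Bigl(\frac98+\frac x{2s}\Bigr)\Bigl(1-x-(1-s)\,x\ln\frac1x\Bigr)+\frac{13}{12}\,x.
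\end{equation}
Appendix~\ref{app:calc} shows that \eqref{eq:calc} is at least $1$ for all
$x,s\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Choose an optimal mechanism that serves only agents with positive virtual
value, and let $z_i\le q_i^*$ be the probability that it serves agent $i$.
Since $\varphi_i$ is nonincreasing, the expected virtual surplus from agent
$i$ is at most $\int_0^{z_i}\varphi_i$. By \eqref{eq:curve} and
Lemma~\ref{lem:lower},
\[
\OPT\le\tfrac98\sum_iz_iT_i+\tfrac12\sum_ia_iT_i+\tfrac{13}{12}\sum_iP_i.
\]
Both $(z_i)$ and $(a_i)$ satisfy the hypothesis of Lemma~\ref{lem:rc}. Hence
$\OPT\le(\frac98+\frac12+\frac{13}{12})\REV=\frac{65}{24}\REV$.
\end{proof}

\section{Conclusion}

With monopoly reserves and regular values, the first-price auction has the
same worst-case revenue ratio as the second-price auction, namely $2$. The
same is true for any number of identical units. Since the lower bound applies
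to every equilibrium, the price of anarchy and the price of stability for
revenue coincide in these settings.

Two cases remain open. For matroids, the worst-case ratio lies between $2$ and
$65/24$. Different agents there face unrelated threshold distributions, and we
do not know how to represent them by one entrant. For position weights that
violate our log-concavity condition, we have not improved on $2e/(e-1)$. We
conjecture that the answer is $2$ in both cases.

\appendix

\section{Position Auction Proofs}\label{app:poisson}

We use the fact that a sum of independent integer random variables with
log-concave distributions has a log-concave distribution \citep{KG71}.
Bernoulli and Poisson distributions are log-concave, and so is the
distribution of $-K$.

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
If $h=0$, then $N\ge K$ almost surely and $\Theta(0)=\Gamma(0)=\E K$, so both
claims hold. If $h=1$, then $\Theta(1)=\Gamma(1)=0$ and $c_i\ge1$, so both
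claims hold again. Assume from now on that $0<h<1$.

\textbf{Interpolation.} We move from Poisson demand to $N$ while keeping the
probability of unsold supply equal to $h$. For $s$ in the box
$Q=\prod_j[0,S_j]$ and $\lambda\ge0$, let
\[
Z=\sum_j\Ber(s_j)+\Poi(\lambda),\qquad D=Z-K+1,
\]
with all terms independent. Thus $Z<K$ exactly when $D\le0$. Let $D^j$ and
$D^{ij}$ denote $D$ with the indicated Bernoulli terms removed. All of these
variables have log-concave distributions. Direct differentiation gives
\begin{align*}
\partial_{s_j}\E\min\{Z,K\}&=\Pr[D^j\le0],&
\partial_\lambda\E\min\{Z,K\}&=\Pr[D\le0],\\
\partial_{s_j}\Pr[D\le0]&=-\Pr[D^j=0],&
\partial_\lambda\Pr[D\le0]&=-\Pr[D=0].
\end{align*}
The probability $\Pr[D\le0]$ is at least $h$ at $\lambda=0$, is nonincreasing
in $\lambda$, and tends to $0$. Whenever it equals $h$, the support of $D$ is
an interval containing both positive and nonpositive integers, so
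$\Pr[D=0]>0$. There is therefore a unique $\lambda(s)\ge0$ with
$\Pr[D\le0]=h$. This probability is polynomial in $s$ and entire in $\lambda$.
By the implicit function theorem, $\lambda(\cdot)$ is continuously
differentiable on $Q$, with
\[
\partial_j\lambda=-\frac{\Pr[D^j=0]}{\Pr[D=0]}\le0.
\]
Note that $\lambda(S)=0$ and $\eta(\lambda(0))=h$. In what follows, set
$\lambda=\lambda(s)$ and define
\[
G(s)=\E\min\{Z,K\},\qquad J(s)=G(s)-h\lambda(s),\qquad\xi_j(s)=\Pr[D^j\le0].
\]
Then $G(0)=\Theta(h)$, $J(0)=\Gamma(h)$, $G(S)=\E\min\{N,K\}$ and
$\xi_j(S)=h_j$. By the chain rule,
\[
\partial_jG=\xi_j+h\,\partial_j\lambda,\qquad\partial_jJ=\xi_j.
\]

\textbf{Part (a).} Fix $j$, and let $p_m=\Pr[D^j=m]$ and
$\Pi_m=\Pr[D^j\le m]$. We have $\Pr[D=0]=(1-s_j)p_0+s_jp_{-1}$ and
$h=(1-s_j)\Pi_0+s_j\Pi_{-1}$. Therefore
\[
\partial_jG=\Pi_0-\frac{h\,p_0}{\Pr[D=0]}
=\frac{s_j\,(\Pi_0\,p_{-1}-\Pi_{-1}\,p_0)}{\Pr[D=0]}.
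\]
Log-concavity gives $p_mp_{-1}\ge p_{m-1}p_0$ for every $m\le0$. Summing over
these $m$ shows that $\partial_jG\ge0$. Hence $G(S)\ge G(0)$, which is (a).

\textbf{Part (b).} We first show that $\xi_i$ is nondecreasing in every
coordinate. In its own coordinate,
$\partial_i\xi_i=-\Pr[D^i=0]\,\partial_i\lambda\ge0$. For $j\ne i$, let
$w_m=\Pr[D^{ij}=m]$. Then
\begin{align*}
\Pr[D^i=0]&=(1-s_j)w_0+s_jw_{-1},\\
\Pr[D^j=0]&=(1-s_i)w_0+s_iw_{-1},\\
\Pr[D=0]&=(1-s_i)(1-s_j)w_0+(s_i+s_j-2s_is_j)w_{-1}+s_is_jw_{-2},
\end{align*}
and so
\[
\partial_j\xi_i=-w_0+\frac{\Pr[D^i=0]\,\Pr[D^j=0]}{\Pr[D=0]}
=\frac{s_is_j\,(w_{-1}^2-w_0w_{-2})}{\Pr[D=0]}\ge0.
\]
It follows that $\xi_i(s)\le h_i$ on $Q$. We also have
$h=\Pr[D\le0]\ge(1-s_i)\xi_i(s)$. Thus $\partial_iJ(s)\le c_i(s_i)$ whenever
$s_i<S_i$.

Now take $s_i=\min\{y_i,S_i\}$ for each $i$. Raising the coordinates from $0$
one at a time gives
\begin{equation}\label{eq:J}
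J(s)\le\Gamma(h)+\sum_i\int_0^{s_i}c_i(q)\,dq.
\end{equation}
Let $\ell_i=\int_{s_i}^{y_i}dq/(1-q)$ and $\ell=\sum_i\ell_i$, so that
$h\ell=\sum_i\int_{s_i}^{y_i}c_i(q)\,dq$. If $\ell=\infty$, then (b) is
trivial. Otherwise $(1-s_i)e^{-\ell_i}=1-y_i$, so $\Ber(y_i)$ is stochastically
dominated by $\Ber(s_i)+\Poi(\ell_i)$. Hence $Y$ is dominated by
$\sum_j\Ber(s_j)+\Poi(\ell)$. The function
\[
\lambda\longmapsto
\E\min\Bigl\{\sum\nolimits_j\Ber(s_j)+\Poi(\lambda),\,K\Bigr\}-h\lambda
\]
is concave and has derivative zero at $\lambda(s)$, so its maximum is $J(s)$.
Evaluating it at $\ell$ gives $\E\min\{Y,K\}\le J(s)+h\ell$. Together with
\eqref{eq:J}, this proves (b).
\end{proof}

\section{Matroid Auction Proofs}\label{app:calc}

We show that \eqref{eq:calc} is at least $1$ for $x,s\in(0,1]$. Put $x=y^2$.
The inequality $2\ln(1/y)\le1/y-y$ on $(0,1]$ gives $x\ln(1/x)\le y(1-y^2)$.
So the second factor in \eqref{eq:calc} is at least $(1-y^2)(1-y+sy)$. By the
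Cauchy--Schwarz inequality,
\[
\Bigl(\frac98+\frac{y^2}{2s}\Bigr)(1-y+sy)\ge\sigma(y)^2,\qquad
\text{where }\ \sigma(y)=\sqrt{\frac{9(1-y)}8}+\sqrt{\frac{y^3}2}.
\]
It is therefore enough to prove that
$(1-y^2)\sigma(y)^2+\frac{13}{12}y^2\ge1$, or equivalently that
\begin{equation}\label{eq:final}
(1-y^2)\bigl(1-\sigma(y)^2\bigr)\le\frac{y^2}{12}.
\end{equation}

Since $2\sqrt{y(1-y)}\le1$,
\[
\sigma'(y)=\frac{3}{4\sqrt2}\cdot\frac{2\sqrt{y(1-y)}-1}{\sqrt{1-y}}\le0.
\]
As $\sigma(1/2)=1$, the left side of \eqref{eq:final} is nonpositive for
$y\le1/2$.

For $y\ge1/2$, we use $\sqrt{y(1-y)}\ge2y(1-y)$ to get
\[
\sigma(y)^2=\frac98(1-y)+\frac{y^3}2+\frac32\,y\sqrt{y(1-y)}
\ge\frac98(1-y)+\frac{y^3}2+3y^2(1-y)
=1-\frac{(2y-1)^2(5y-1)}8.
\]
On $[1/2,1]$ we have $(1-y)(2y-1)^2\le2/27$, with equality at $y=5/6$. We also
have $(1+y)(5y-1)=9y^2-(2y-1)^2\le9y^2$. The left side of \eqref{eq:final} is
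thus at most $\frac18\cdot\frac2{27}\cdot9y^2=y^2/12$, as required.

\end{document}
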